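\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Deformations of generalized complex structures on transitive Courant algebroids via the path method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
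We give a short proof of the deformation theorem of Cort\'es and Pilatus for generalized complex structures on $\mathcal G$-flat transitive Courant algebroids. It applies to every transitive Courant algebroid over a compact manifold, and it needs neither the Nash--Moser theorem nor a Lie group structure on the autoequivalences. A small deformation is moved into the Kuranishi family along a path, which is found by solving an ordinary differential equation in the finite-dimensional space of harmonic forms.
\end{abstract}

\tableofcontents

\section{Introduction}

\emph{Generalized complex structures}, due to Hitchin~\cite{Hitchin} and Gualtieri~\cite{Gualtieri}, provide a common setting for complex and symplectic geometry. They live on \emph{Courant algebroids}, and their deformations are compared by means of the symmetries of the Courant algebroid, called \emph{autoequivalences}.

For exact Courant algebroids, Gualtieri~\cite{Gualtieri} constructed a locally complete family of deformations, modeled on Kuranishi's family of complex structures~\cite{Kuranishi}. The delicate step is completeness. Autoequivalences move the points of the base, so differentiating their action loses a derivative. Cort\'es and Pilatus observed that the use of the Banach implicit function theorem at this step requires justification, and they replaced it by Hamilton--Nash--Moser theory, first for complex structures~\cite{CP1} and then for $\mathcal G$-flat transitive Courant algebroids~\cite{CP2}. Their proof makes the autoequivalences into a tame Fr\'echet Lie group (see also~\cite{RT,Heck}), singles out a subgroup of exact autoequivalences, and adapts the metrics to that subgroup. They leave general transitive Courant algebroids open.

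In this paper we prove their theorem without these constructions. The hypothesis of $\mathcal G$-flatness then plays no role.

\begin{theorem*}[cf.\ Theorem~\ref{thm:main}]
Let $L$ be a generalized complex structure on a transitive Courant algebroid over a compact manifold $M$. A neighborhood $\W$ of $0$ in $H^2(M,L)$ parametrizes a family $\tilde{\mathcal M}$ of generalized almost complex deformations of $L$, whose integrable members form the zero set $\mathcal M$ of a holomorphic map $\phi\colon\W\to H^3(M,L)$. Up to equivalence, $\mathcal M$ contains all small generalized complex deformations of $L$. If $\phi=0$, then $\mathcal M$ is a smooth locally complete family.
\end{theorem*}

We do not solve an equation for an unknown autoequivalence. Following Moser's path method~\cite{Moser}, we join a given deformation to $\mathcal M$ by a path of Maurer--Cartan elements satisfying the gauge equation
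\[
\dot\varphi_t=\dd_L\xi_t+[\varphi_t,\xi_t].
\]
Such a path is induced by a flow of autoequivalences. The gauge equation itself loses a derivative. However, the Kuranishi map sends Maurer--Cartan elements to closed forms, and a closed form is the sum of an exact and a harmonic part. We \emph{prescribe} the exact part, letting it decrease linearly to zero. What remains is an ordinary differential equation for the harmonic part, which lies in a finite-dimensional space. Gr\"onwall's inequality shows that its solution gives the desired path. The only nonlinear map that has to be inverted is the Kuranishi map, and the contraction principle does this.

Several ingredients come from earlier work. The family and its obstruction map are those of~\cite{Kuranishi,Gualtieri,CP2}; see~\cite{GM} for an abstract version. Parametrizing Maurer--Cartan elements and their homotopies by a harmonic part and a gauge part goes back, in the nilpotent case, to Getzler~\cite{Getzler}; see also~\cite[Thm 1.13]{Bandiera} and, for normed algebras, \cite{Tu}. \v Severa and \v Sira\v n~\cite[Secs 3, 4]{SS} use a Kuranishi map on simplices to turn Maurer--Cartan elements into closed forms, and they propagate the Maurer--Cartan equation by a linear differential equation. The link between the gauge equation and flows is known for real Dirac structures~\cite[Prop 4.2]{SZ}, and its infinitesimal form for generalized complex structures appears in~\cite{Gualtieri,CP2}. Braverman~\cite{Braverman} proves completeness for a class of differential graded Lie algebras, but he assumes a continuity in operator norm that flows of vector fields do not have. Our contribution is the finite-dimensional reduction in Proposition~\ref{prop:path} and the resulting proof of completeness. No result of~\cite{CP1,CP2} is assumed.

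\textbf{Outline.} Section~\ref{sec:prelim} fixes the definitions and recalls the Maurer--Cartan equation and Hodge theory. In Section~\ref{sec:flow} we integrate the gauge equation to autoequivalences. The theorem is proved in Section~\ref{sec:main}. The appendix states the two standard facts about linear elliptic operators that we quote.

\section{Courant algebroids and generalized complex structures}\label{sec:prelim}

Throughout, $M$ is a compact manifold without boundary. A family of sections or of bundle maps is called \emph{smooth} if it is jointly smooth in the parameter and the point.

\subsection{Courant algebroids}

\begin{definition}
A \emph{Courant algebroid} is a real vector bundle $E\to M$ with a non-degenerate symmetric form $\langle\cdot,\cdot\rangle$, a bundle map $\pi\colon E\to TM$ and a bilinear bracket on $\Gamma(E)$, subject to
\begin{align}
[u,[a,b]]&=[[u,a],b]+[a,[u,b]],\tag{C1}\label{C1}\\
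\pi(u)\langle a,b\rangle&=\langle[u,a],b\rangle+\langle a,[u,b]\rangle,\tag{C2}\label{C2}\\
\pi(u)\langle a,b\rangle&=\langle[a,b]+[b,a],u\rangle.\tag{C3}\label{C3}
\end{align}
It is \emph{transitive} if $\pi$ is onto. An \emph{autoequivalence} is a vector bundle automorphism $F$ of $E$, covering a diffeomorphism $f$, that preserves the scalar product and the bracket and satisfies $\pi\circ F=\dd f\circ\pi$.
\end{definition}

Axiom~\eqref{C2} implies the Leibniz rule $[u,ga]=g[u,a]+(\pi(u)g)a$ for functions $g$. By this rule, the condition $\pi\circ F=\dd f\circ\pi$ is automatic once $F$ preserves the bracket. All structures are extended complex linearly to $E_\C$.

\subsection{Deformations of generalized complex structures}

A \emph{generalized almost complex structure} is an isotropic subbundle $L\subset E_\C$ with $E_\C=L\oplus\bar L$. It is \emph{integrable}, or a \emph{generalized complex structure}, if $\Gamma(L)$ is closed under the bracket.

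Fix an integrable $L$, identify $\bar L$ with $L^*$ by the scalar product, and put $\A^p=\Gamma(\Lambda^pL^*)$. The Lie algebroid $L$ has a differential $\dd=\dd_L\colon\A^p\to\A^{p+1}$, with cohomology $H^\bullet(M,L)$. The bracket of $\bar L$ extends to the Schouten bracket $\A^p\times\A^q\to\A^{p+q-1}$. For $\varphi\in\A^2$ we write
\[
L_\varphi=\{v+\iota_v\varphi: v\in L\},\qquad R(\varphi)=\dd\varphi+\tfrac12[\varphi,\varphi],\qquad \dd_\varphi=\dd+[\varphi,\cdot\,].
\]
The subbundle $L_\varphi$ is maximal isotropic. We use the following algebraic result; see~\cite{Gualtieri} for the complex setting.

\begin{theorem}[{\cite[Thms 2.6, 6.1]{LWX}, \cite{KS}}]\label{thm:LWX}
With $\A^p$ placed in degree $p-1$, the triple $(\A^\bullet,\dd,[\cdot,\cdot])$ is a differential graded Lie algebra. The space $\Gamma(L_\varphi)$ is closed under the bracket of $E_\C$ if and only if $R(\varphi)=0$.
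\end{theorem}

In particular, the bracket is symmetric on $\A^2$, and the usual identities hold:
\begin{equation}\label{eq:bianchi}
\dd_\varphi R(\varphi)=0,\qquad \dd_\varphi\dd_\varphi a=[R(\varphi),a],\qquad \tfrac{\dd}{\dd t}R(\varphi_t)=\dd_{\varphi_t}\dot\varphi_t .
\end{equation}

\begin{definition}
A form $\varphi\in\A^2$ is a \emph{generalized almost complex deformation} if $E_\C=L_\varphi\oplus\overline{L_\varphi}$, and a \emph{generalized complex deformation} if moreover $R(\varphi)=0$. We write $F\cdot\psi=\varphi$, and call $\psi$ and $\varphi$ \emph{equivalent}, if an autoequivalence $F$ maps $L_\psi$ onto $L_\varphi$.

Families of deformations are parametrized by open neighborhoods of $0$ in finite-dimensional vector spaces and vanish at $0$. A smooth family $(\varphi_h)$ of generalized complex deformations is \emph{locally complete} if every smooth family $(\psi_s)$ of generalized complex deformations satisfies $F_s\cdot\psi_s=\varphi_{\tau(s)}$ for $s$ near $0$, where $\tau$ is a smooth map with $\tau(0)=0$ and $(F_s)$ is a smooth family of autoequivalences with $F_0=\id$.
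\end{definition}

\subsection{Hodge theory of the Lie algebroid complex}

From now on $E$ is transitive. As observed in~\cite{CP2}, the complex $(\A^\bullet,\dd)$ is then elliptic. Indeed, its symbol at a real covector $\alpha\neq0$ is exterior multiplication by $\alpha\circ\pi|_L$. If this element of $L^*$ were zero, then $\alpha\circ\pi$ would vanish on $L\oplus\bar L$, contradicting the surjectivity of $\pi$. This is our only use of transitivity.

Choose any Hermitian metric on $L$ and any positive density on $M$. Let $\dd^*$ be the formal adjoint of $\dd$ and $\Delta=\dd\dd^*+\dd^*\dd$. The space $\Hh^p=\A^p\cap\ker\Delta$ is finite-dimensional, and we identify it with $H^p(M,L)$. Let $P$ be the orthogonal projection onto $\Hh^\bullet$, let $G$ be the Green's operator, and put $Q=\dd^*G$. Hodge theory~\cite[Ch.~IV]{Wells} gives
\begin{equation}\label{eq:hodge}
\id=P+\dd Q+Q\dd,\qquad P\dd=\dd P=0,\qquad \dd Q\dd=\dd,\qquad \Delta Q=\dd^* .
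\end{equation}

Let $\A^p_k$ be the Banach space of sections of $\Lambda^pL^*$ of H\"older class $C^{k,1/2}$, and let $\|\cdot\|$ be the norm of $\A^p_2$. A family is smooth exactly when it is a smooth map into $\A^p_k$ for every $k$. The bracket costs one derivative, and $Q$ gains one by~(A1) in the appendix. Hence $(a,b)\mapsto Q[a,b]$ is a bounded bilinear map on $\A^\bullet_k$ for each $k\geq2$, and there is a constant $c\geq1$ with
\begin{equation}\label{eq:c}
\|Q[a,b]\|,\ \|P[a,b]\|\leq c\|a\|\|b\|,\qquad \|Pa\|,\ \|Qa\|,\ \|\dd Qa\|\leq c\|a\|.
\end{equation}

\section{Autoequivalences generated by sections}\label{sec:flow}

In this section we show that solutions of the gauge equation stay in one equivalence class. We first express $\dd_\varphi$ through the bracket of $E_\C$.

\begin{lemma}\label{lem:formula}
For $\varphi\in\A^2$, $\xi\in\A^1=\Gamma(\bar L)$ and $v,w\in\Gamma(L)$,
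\[
\langle[\xi,v+\iota_v\varphi],w+\iota_w\varphi\rangle=-(\dd_\varphi\xi)(v,w).
\]
\end{lemma}

\begin{proof}
We expand the left-hand side in powers of $\varphi$. The quadratic term vanishes because $\bar L$ is integrable and isotropic. The constant term is $-\dd\xi(v,w)$, since by~\eqref{C2} and~\eqref{C3}
\[
\dd\xi(v,w)=\pi(v)\langle\xi,w\rangle-\pi(w)\langle\xi,v\rangle-\langle\xi,[v,w]\rangle=-\langle[\xi,v],w\rangle .
\]
By~\eqref{C2}, the linear term is
\[
\langle[\xi,\iota_v\varphi],w\rangle+\langle[\xi,v],\iota_w\varphi\rangle
=\pi(\xi)\big(\varphi(v,w)\big)-\varphi(v,\pr_L[\xi,w])-\varphi(\pr_L[\xi,v],w).
\]
This equals $[\xi,\varphi](v,w)=-[\varphi,\xi](v,w)$, because $[\xi,\cdot\,]$ is a derivation of the exterior product and is given on $\A^1$ by $[\xi,\zeta](v)=\pi(\xi)(\zeta(v))-\zeta(\pr_L[\xi,v])$.
\end{proof}

\begin{proposition}\label{prop:flow}
Let $\varphi_t$, $t\in[0,1]$, be a smooth path of generalized complex deformations with $\dot\varphi_t=\dd_{\varphi_t}\xi_t$ for a smooth path $\xi_t\in\A^1$. Then there is an autoequivalence $F$ with $F\cdot\varphi_0=\varphi_1$. It depends smoothly on any additional parameters, and $F=\id$ if all $\xi_t$ vanish.
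\end{proposition}

\begin{proof}
Let $\xi'_t$ be the component of $\xi_t$ in the second summand of $E_\C=L_{\varphi_t}\oplus\overline{L_{\varphi_t}}$. Then
\[
u_t=\xi'_t+\overline{\xi'_t}\quad\text{is real,}\qquad u_t-\xi_t\in\Gamma(L_{\varphi_t}).
\]
Consider the operator $D=\partial_t+[u_t,\cdot\,]$ on sections of $E$ over $[0,1]\times M$. By the Leibniz rule it is a covariant derivative along the vector field $Z=\partial_t+\pi(u_t)$. Thus $Da=0$ is a linear ordinary differential equation along each integral curve of $Z$, and these curves exist for $t\in[0,1]$ because $M$ is compact. Solving it gives vector bundle automorphisms $\Phi_t$ of $E$, with $\Phi_0=\id$, which depend smoothly on $t$ and on parameters. If $Da=Db=0$, then $D[a,b]=0$ by~\eqref{C1} and $Z\langle a,b\rangle=0$ by~\eqref{C2}. So each $\Phi_t$ is an autoequivalence.

Now take $a=v+\iota_v\varphi_t$ and $b=w+\iota_w\varphi_t$, with $v,w\in\Gamma(L)$ independent of $t$. Since $L_{\varphi_t}$ is integrable and isotropic, $\langle[u_t-\xi_t,a],b\rangle=0$. Lemma~\ref{lem:formula} gives
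\[
\langle Da,b\rangle=\dot\varphi_t(v,w)+\langle[\xi_t,a],b\rangle=(\dot\varphi_t-\dd_{\varphi_t}\xi_t)(v,w)=0 .
\]
As $L_{\varphi_t}$ is maximal isotropic, $Da$ lies in $L_{\varphi_t}$. Hence $D$ preserves the subbundle over $[0,1]\times M$ formed by the $L_{\varphi_t}$, and therefore $\Phi_t(L_{\varphi_0})=L_{\varphi_t}$. Put $F=\Phi_1$.
\end{proof}

\section{The deformation theorem}\label{sec:main}

The following statement contains the main theorem of~\cite{CP2} as the $\mathcal G$-flat case.

\begin{theorem}\label{thm:main}
Let $L$ be a generalized complex structure on a transitive Courant algebroid over a compact manifold $M$. There are an open neighborhood $\W$ of $0$ in $H^2(M,L)$, a smooth family $\tilde{\mathcal M}=\{\kappa(h):h\in\W\}$ of generalized almost complex deformations, a holomorphic map $\phi\colon\W\to H^3(M,L)$ and a number $\delta>0$ with the following properties.
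\begin{enumerate}
\item The set of integrable members of $\tilde{\mathcal M}$ is $\mathcal M=\{\kappa(h):\phi(h)=0\}$.
\item Every generalized complex deformation $\psi$ with $\|\psi\|<\delta$ is equivalent to a member of $\mathcal M$.
\item For every smooth family $(\psi_s)$ of generalized complex deformations there are, for $s$ near $0$, a smooth map $s\mapsto\tau(s)\in\W$ and a smooth family $(F_s)$ of autoequivalences with
\[
F_s\cdot\psi_s=\kappa(\tau(s)),\qquad \phi(\tau(s))=0,\qquad \tau(0)=0,\qquad F_0=\id .
\]
\end{enumerate}
In particular, if $\phi=0$, then $\mathcal M$ is a smooth locally complete family of generalized complex deformations.
\end{theorem}

We construct $\kappa$ and $\phi$ in Section~\ref{sec:family} and prove completeness in Section~\ref{sec:complete}.

\subsection{Construction of the family}\label{sec:family}

For $\varphi\in\A^2_2$ and forms $a$ of positive degree, put
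\[
\sigma(\varphi)=\varphi+\tfrac12Q[\varphi,\varphi],\qquad T_\varphi a=a+Q[\varphi,a].
\]
The map $\sigma$ is the \emph{Kuranishi map}, and on $2$-forms $T_\varphi$ is its derivative at $\varphi$. Fix $\varepsilon>0$ with $4c\varepsilon\leq1$, so small that $\|\varphi\|\leq2\varepsilon$ implies that $E_\C=L_\varphi\oplus\overline{L_\varphi}$ and that the operator $\Delta+\dd^*[\varphi,\cdot\,]$ is elliptic. This is possible because the principal symbol of that operator differs from the symbol of $\Delta$ by a term that is pointwise linear in $\varphi$. Let $\B=\{y\in\A^2:\|y\|<\varepsilon\}$.

\begin{lemma}\label{lem:inverse}
\leavevmode
\begin{enumerate}
\item If $\varphi\in\A^2$ and $\|\varphi\|\leq2\varepsilon$, then $T_\varphi$ is invertible on $\A^p_k$ for all $k\geq2$, hence on $\A^p$, and $\|a\|\leq2\|T_\varphi a\|$.
\item For each $y\in\B$ there is exactly one $\kappa(y)\in\A^2_2$ with $\|\kappa(y)\|\leq2\varepsilon$ and $\sigma(\kappa(y))=y$. It is smooth, and $\kappa(0)=0$.
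\item If $y_s\in\B$ and $a_s\in\A^p$ are smooth families, then so are $\kappa(y_s)$ and $T_{\kappa(y_s)}^{-1}a_s$. The restriction of $\kappa$ to $\B\cap\Hh^2$ is holomorphic as a map into each $\A^2_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. By~\eqref{eq:c}, $\|Q[\varphi,a]\|\leq\frac12\|a\|$. This gives the estimate and the invertibility on $\A^p_2$. If $T_\varphi a=b\in\A^p_k$, then applying $\Delta$ gives the linear elliptic equation $\Delta a+\dd^*[\varphi,a]=\Delta b$, whose coefficients are smooth. So $a\in\A^p_k$ by~(A2).

2. By~\eqref{eq:c}, the map $\varphi\mapsto y-\frac12Q[\varphi,\varphi]$ sends the closed ball of radius $2\varepsilon$ in $\A^2_2$ into the ball of radius $\frac32\varepsilon$, with Lipschitz constant at most $\frac12$. Let $\varphi=\kappa(y)$ be its unique fixed point. It satisfies $\Delta\varphi+\frac12\dd^*[\varphi,\varphi]=\Delta y$, which in local coordinates reads
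\[
\sum_{i,j}A^{ij}(x,\varphi)\,\partial_i\partial_j\varphi=B(x,\varphi,\partial\varphi)
\]
with smooth $A^{ij}$ and $B$. The principal part is that of the linearization $\Delta+\dd^*[\varphi,\cdot\,]$, so it is elliptic. If $\varphi\in\A^2_k$, then the coefficients and the right-hand side are of class $C^{k-1,1/2}$, and $\varphi\in\A^2_{k+1}$ by~(A2). Hence $\varphi$ is smooth.

3. Fix $y\in\B$ and $k\geq2$. The map $\sigma$ is a continuous complex polynomial on $\A^2_k$, and its derivative at $\kappa(y)$ is invertible by parts 1 and 2. The Banach inverse function theorem gives a holomorphic local inverse near $y$. Since $\|\kappa(y)\|\leq\frac32\varepsilon$, the uniqueness in part 2 shows that this inverse agrees with $\kappa$ near $y$. This proves the claims about $\kappa$. Finally, $\varphi\mapsto T_\varphi$ is a continuous affine map from $\A^2_k$ to the bounded operators on $\A^p_k$, and inversion of operators is smooth.
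\end{proof}

The rest of the proof is based on two identities.

\begin{lemma}\label{lem:identities}
For $\varphi\in\A^2$ and $\xi\in\A^1$,
\begin{align}
T_\varphi R(\varphi)&=PR(\varphi)+\dd\sigma(\varphi),\label{eq:first}\\
T_\varphi\dd_\varphi\xi&=P[\varphi,\xi]+\dd T_\varphi\xi+Q[R(\varphi),\xi].\label{eq:second}
\end{align}
\end{lemma}

\begin{proof}
By~\eqref{eq:hodge},
\[
T_\varphi a=a-Q\dd a+Q\dd_\varphi a=Pa+\dd Qa+Q\dd_\varphi a .
\]
For $a=R(\varphi)$ we have $\dd Qa=\dd\varphi+\frac12\dd Q[\varphi,\varphi]=\dd\sigma(\varphi)$, and $\dd_\varphi a=0$ by~\eqref{eq:bianchi}. For $a=\dd_\varphi\xi$ we have $Pa=P[\varphi,\xi]$ and $\dd Qa=\dd\xi+\dd Q[\varphi,\xi]=\dd T_\varphi\xi$, and $\dd_\varphi a=[R(\varphi),\xi]$ by~\eqref{eq:bianchi}.
\end{proof}

Equation~\eqref{eq:first} and Lemma~\ref{lem:inverse} give the following at once.

\begin{corollary}\label{cor:curvature}
If $y\in\B$ is closed and $\varphi=\kappa(y)$, then $\|R(\varphi)\|\leq2\|PR(\varphi)\|$.
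\end{corollary}

We now define
\begin{equation}\label{eq:family}
\W=\B\cap\Hh^2,\qquad \phi(h)=P[\kappa(h),\kappa(h)]=2PR(\kappa(h)).
\end{equation}
By Lemma~\ref{lem:inverse} and the choice of $\varepsilon$, the forms $\kappa(h)$, $h\in\W$, are a smooth family of generalized almost complex deformations, and $\phi$ is holomorphic. By Corollary~\ref{cor:curvature}, $\kappa(h)$ is integrable if and only if $\phi(h)=0$.

\subsection{Completeness of the family}\label{sec:complete}

Put $\delta=\varepsilon/(4c)$. The next proposition joins each small deformation to the family just constructed.

\begin{proposition}\label{prop:path}
Let $\psi\in\A^2$ satisfy $R(\psi)=0$ and $\|\psi\|<\delta$. Then there are an element $h_1\in\W$ and smooth paths $\varphi_t\in\A^2$, $\xi_t\in\A^1$, $t\in[0,1]$, with $\|\varphi_t\|\leq2\varepsilon$ and
\[
\varphi_0=\psi,\qquad \varphi_1=\kappa(h_1),\qquad R(\varphi_t)=0,\qquad \dot\varphi_t=\dd_{\varphi_t}\xi_t .
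\]
If $\psi$ depends smoothly on parameters, then so do $h_1$, $\varphi_t$ and $\xi_t$. All three vanish for $\psi=0$.
\end{proposition}

\begin{proof}
\emph{Construction of the path.} Put $\eta=Q\psi$. Since $R(\psi)=0$, we have
\[
\sigma(\psi)=\psi-Q\dd\psi=P\psi+\dd\eta .
\]
By~\eqref{eq:c}, the norms of $P\psi$, $\eta$ and $\dd\eta$ are less than $c\delta$. In particular $\psi=\kappa(P\psi+\dd\eta)$. Consider the following ordinary differential equation for $h_t\in\Hh^2$:
\begin{equation}\label{eq:ode}
\dot h_t=P[\varphi_t,\xi_t],\quad h_0=P\psi,\qquad\text{where}\quad \varphi_t=\kappa\big(h_t+(1-t)\dd\eta\big),\quad \xi_t=-T_{\varphi_t}^{-1}\eta .
\end{equation}
For $t\in[0,1]$ and $\|h_t\|<3c\delta$, the argument of $\kappa$ lies in $\B$. On this domain, Lemma~\ref{lem:inverse} shows that the right-hand side is a smooth function of $t$, $h_t$ and the parameters, and that
\[
\|\xi_t\|\leq2c\delta,\qquad \|P[\varphi_t,\xi_t]\|\leq c\cdot2\varepsilon\cdot2c\delta\leq c\delta .
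\]
The solution therefore stays in the compact ball $\|h\|\leq2c\delta$ and exists on all of $[0,1]$. It is smooth in $t$ and the parameters, and hence so are $\varphi_t$ and $\xi_t$. We have $\varphi_0=\psi$, $\varphi_1=\kappa(h_1)$ and $h_1\in\W$. For $\psi=0$ everything vanishes.

\emph{Verification of the equations.} We drop the index $t$ and write
\[
R=R(\varphi),\qquad e=\dd_\varphi\xi-\dot\varphi .
\]
It remains to show that $R=0$ and $e=0$. Differentiating $\sigma(\varphi)=h+(1-t)\dd\eta$ and using~\eqref{eq:ode} gives
\[
T_\varphi\dot\varphi=\dot h-\dd\eta=P[\varphi,\xi]+\dd T_\varphi\xi .
\]
Subtracting this from~\eqref{eq:second}, we find $T_\varphi e=Q[R,\xi]$, so that
\begin{equation}\label{eq:e}
\|e\|\leq2c\|\xi\|\|R\| .
\end{equation}
By~\eqref{eq:bianchi}, $\dot R=\dd_\varphi\dot\varphi=[R,\xi]-\dd_\varphi e$. Since $P\dd=0$, it follows that
\[
\tfrac{\dd}{\dd t}PR=P[R,\xi]-P[\varphi,e].
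\]
The form $\sigma(\varphi)$ is closed, so $\|R\|\leq2\|PR\|$ by Corollary~\ref{cor:curvature}. Together with~\eqref{eq:c} and~\eqref{eq:e}, this yields
\[
\big\|\tfrac{\dd}{\dd t}PR\big\|\leq c\|\xi\|\|R\|+2c\varepsilon\|e\|\leq2c\|\xi\|\|R\|\leq8c^2\delta\,\|PR\| .
\]
At $t=0$ we have $R=R(\psi)=0$. Gr\"onwall's inequality gives $PR=0$ for all $t$. Hence $R=0$, and $e=0$ by~\eqref{eq:e}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\W$ and $\phi$ from~\eqref{eq:family}. Part 1 was proved in Section~\ref{sec:family}.

Let $\psi$ be a generalized complex deformation with $\|\psi\|<\delta$. By the choice of $\varepsilon$, the path of Proposition~\ref{prop:path} consists of generalized complex deformations. Proposition~\ref{prop:flow} provides an autoequivalence $F$ with $F\cdot\psi=\kappa(h_1)$. Since $\kappa(h_1)$ is integrable, $\phi(h_1)=0$. This proves part 2.

For part 3, apply the same construction to $\psi_s$ on the open set of those $s$ with $\|\psi_s\|<\delta$, and call the results $\tau(s)=h_1$ and $F_s=F$. By the two propositions, both depend smoothly on $s$, and $\psi_0=0$ gives $\tau(0)=0$ and $F_0=\id$. If $\phi=0$, then $\mathcal M=\tilde{\mathcal M}$ is a smooth family of generalized complex deformations, and part 3 says that it is locally complete.
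\end{proof}

\appendix
\section{Elements of Schauder theory}

We used two classical facts about linear elliptic systems; see~\cite{DN}, \cite[Ch.~6]{Morrey} and the treatment of the Green's operator in~\cite{Kodaira}. In both, $m\geq0$ is an integer.

\begin{itemize}
\item[(A1)] Let $\Delta$ be a formally self-adjoint elliptic operator of order two with smooth coefficients, acting on a Hermitian vector bundle over a compact manifold. Then its Green's operator is bounded from $C^{m,1/2}$ to $C^{m+2,1/2}$, and the orthogonal projection onto its kernel is bounded from $C^0$ to $C^{m,1/2}$.
\item[(A2)] If the coefficients and the right-hand side of a linear elliptic system of order two are of class $C^{m,1/2}$ on an open set, then every solution of class $C^{2,1/2}$ is locally of class $C^{m+2,1/2}$ there.
\end{itemize}

\end{document}
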